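# The Robin approximation of the bulk–surface Cahn–Hilliard system: sharp rate, nonlinear transmission laws and singular potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Knopf and Lam approximated the transmission condition $u|_\Gamma=H(v)$ in a bulk–surface Cahn–Hilliard system by $K\partial_nu=H(v)-u$. For affine $H$ and regular potentials they proved convergence at rate $K^{1/2}$. We prove convergence at rate $K$ for all finite-energy data, and show that this rate is exact unless the error vanishes. With surface diffusion, $H$ may be nonlinear and non-invertible, and we prove existence and uniqueness for the corresponding limit problem. Logarithmic and double-obstacle potentials are allowed. For affine $H$ the estimate is uniform down to zero surface diffusion.

## 1. The problem and known results

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded domain with smooth connected boundary $\Gamma$. Put $Q=\Omega\times(0,T)$ and $\Sigma=\Gamma\times(0,T)$. For $K,\kappa\ge0$ consider

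$$
(P_K)\qquad
\begin{cases}
\partial_tu=\Delta\mu,\quad \mu=-\Delta u+F'(u)&\text{in }Q,\\
\partial_tv=\Delta_\Gamma\theta,\quad \theta=-\kappa\Delta_\Gamma v+G'(v)+H'(v)\partial_nu&\text{on }\Sigma,\\
\partial_n\mu=0,\quad K\partial_nu=H(v)-u&\text{on }\Sigma,
\end{cases}
$$

with $(u,v)(0)=(u_0,v_0)$. For $K=0$ and $H(s)=s$ this is the Liu–Wu model [LW]. The energy is

$$
E_K(u,v)=\int_\Omega\Big(\tfrac12|\nabla u|^2+F(u)\Big)+\int_\Gamma\Big(\tfrac\kappa2|\nabla_\Gamma v|^2+G(v)+\tfrac1{2K}|H(v)-u|^2\Big).
$$

For $K=0$ the last term is replaced by the constraint $u|_\Gamma=H(v)$.

To my knowledge, the best previous error estimate for $K\to0$ is that of Knopf and Lam [KL, Theorem 2.3]. They assume that $H$ is affine and that the potentials are regular, with $F'$ of cubic growth. For $\kappa=0$ they also require $G$ to be convex with $G''$ bounded. They prove:

- The error is $O(K^{1/2})$ in $L^\infty(0,T;(H^1)')\cap L^4(0,T;L^2)\cap L^2(0,T;H^1)$. For $\kappa=0$, only the first norm is estimated for $v$.
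- The mismatch $u^K-H(v^K)$ is $O(K)$ in $L^2(\Sigma)$.

Their computations suggest that the error itself is $O(K)$, also for nonlinear $H$, and they leave both points open. For the Allen–Cahn analogue, Colli, Fukao and Lam [CFL1] note that even existence for the nonlinear limit problem is open.

Other work concerns linear $H$. Well-posedness and regularity for singular potentials are proved in [CFW, KS2, LvW, GKS], and the case $K=\kappa=0$ is treated in [GK, CFS]. The limit $K\to0$ is obtained by compactness for a convective system in [KS1], and is studied with an Allen–Cahn boundary equation in [CFL2].

## 2. Results

### Assumptions

**(A1)** $F=F_1+F_2$ and $G=G_1+G_2$ are bounded below. The functions $F_1,G_1:\mathbb R\to[0,\infty]$ are convex and lower semicontinuous, and $F_2,G_2\in C^2(\mathbb R)$ satisfy $|F_2''|,|G_2''|\le L$. We write $f=\partial F_1$ and $g=\partial G_1$, and denote their sections of least modulus by $f^\circ,g^\circ$.

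**(A2)** The prescribed means $m_\Omega$ and $m_\Gamma$ are interior points of $\operatorname{dom}F_1$ and $\operatorname{dom}G_1$, respectively. On some open interval $J\ni m_\Omega$, the function $F_1$ has a Lipschitz derivative.

**(A3)** $H(\operatorname{dom}g)\subset\operatorname{dom}f$, and for some $c_0$ and some $p\ge1$,
$$|f^\circ(H(s))|\le c_0\big(1+|s|^p+|g^\circ(s)|\big)\qquad(s\in\operatorname{dom}g).$$

We work in either of two cases.

- **Case I.** $\kappa>0$ is fixed, $p$ is arbitrary, and $H\in C^2(\mathbb R)$ satisfies $|H''(s)|\le C(1+|s|^q)$ for some $q\ge0$.
- **Case II.** $\kappa\in[0,1]$, $p=3$, and $H(s)=\alpha s+\beta$ with $\alpha\ne0$.

Condition (A3) is a version of the domination condition of [CC]. In Case I it holds in each of the following situations:

- $F'$ grows polynomially. This covers the examples $H(s)=\sin s$ and $H(s)=3\cos s+2$ of [KL].
- Both potentials are logarithmic, and $|H(s)|\le|s|$ on $[-1,1]$.
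- Both are double-obstacle potentials, and $H([-1,1])\subset[-1,1]$.

Fix $M$. Data $(u_0,v_0)\in H^1(\Omega)\times L^2(\Gamma)$, with $v_0\in H^1(\Gamma)$ if $\kappa>0$, are *$K$-admissible* if their means are $m_\Omega,m_\Gamma$ and $E_K(u_0,v_0)\le M$. Data that are $0$-admissible are $K$-admissible for every $K$.

Constants may depend on $\Omega,T,M,m_\Omega,m_\Gamma,F,G,H$, and in Case I on $\kappa$. They never depend on $K$, and in Case II they do not depend on $\kappa$.

### Notation and solutions

We write $\|\cdot\|$ and $\|\cdot\|_\Gamma$ for the $L^2$ norms on $\Omega$ and $\Gamma$, and $L^rV$ for $L^r(0,T;V)$. Let $N$ be the inverse of the Neumann operator $-\Delta$ on mean-zero functionals, and put $\|z\|_*=\|\nabla Nz\|$. The norm $\|\cdot\|_*$ on $\Gamma$ is defined in the same way. We use

$$
\|z\|^2\le\|z\|_*\|\nabla z\|\quad(z\text{ of mean zero}),\qquad \|z\|_\Gamma^2\le C\|z\|\,\|z\|_{H^1(\Omega)}.\tag{2.1}
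$$

The first inequality also holds on $\Gamma$.

A *solution* of $(P_K)$ consists of functions

$$
\begin{gathered}
u\in L^\infty H^1(\Omega)\cap L^2H^2(\Omega),\qquad v\in L^\infty L^2(\Gamma)\cap L^2H^1(\Gamma),\\
\sqrt\kappa\,v\in L^\infty H^1(\Gamma)\cap L^2H^2(\Gamma),\\
\mu\in L^2H^1(\Omega),\quad\theta\in L^2H^1(\Gamma),\quad\xi\in L^2(Q),\quad\zeta\in L^2(\Sigma)
\end{gathered}
$$

with the following properties. The time derivatives of $u,v$ lie in $L^2(H^1)'$, the initial conditions hold, and
$$\langle\partial_tu,\varphi\rangle=-\int_\Omega\nabla\mu\cdot\nabla\varphi,\qquad\langle\partial_tv,\varphi\rangle=-\int_\Gamma\nabla_\Gamma\theta\cdot\nabla_\Gamma\varphi$$
for test functions in $H^1(\Omega)$ and $H^1(\Gamma)$, respectively. With $\lambda:=\partial_nu$, we have almost everywhere

$$\mu=-\Delta u+\xi+F_2'(u),\qquad\xi\in f(u),\tag{2.2}$$
$$\theta=-\kappa\Delta_\Gamma v+\zeta+G_2'(v)+H'(v)\lambda,\qquad\zeta\in g(v),\tag{2.3}$$
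$$u+K\lambda=H(v)\quad\text{on }\Sigma.\tag{2.4}$$

The means of $u$ and $v$ are conserved.

### Statements

**Theorem 1 (existence and uniqueness).** There is $K_0\in(0,1]$, with $K_0=1$ in Case I, such that $(P_K)$ has a solution for every $K\in[0,K_0]$ and all $K$-admissible data. The pair $(u,v)$ is unique.

Let $(u^K,v^K)$ solve $(P_K)$ and let $(u,v)$ solve $(P_0)$, each with admissible data. Set $\bar u=u^K-u$, $\bar v=v^K-v$, and

$$
\mathcal E_K=\sup_{[0,T]}\big(\|\bar u\|_*+\|\bar v\|_*\big)+\|\bar u\|_{L^2H^1(\Omega)}+\|\bar v\|_{L^2H^{1/2}(\Gamma)}+\sqrt\kappa\,\|\nabla_\Gamma\bar v\|_{L^2(\Sigma)}.
$$

**Theorem 2 (linear rate).** For $0<K\le K_0$,

$$
\mathcal E_K+K^{1/2}\|\partial_nu^K-\partial_nu\|_{L^2(\Sigma)}\le C\big(K+\|\bar u(0)\|_*+\|\bar v(0)\|_*\big).
$$

By (2.1), the same bound holds for $\bar u$ in $L^4L^2(\Omega)$ and, in Case I, for $\bar v$ in $L^4L^2(\Gamma)$. For equal initial data, the theorem also gives
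$$H(v^K)-u^K=K\partial_nu+O(K^{3/2})\quad\text{in }L^2(\Sigma).$$

**Theorem 3 (sharpness).** For equal initial data,
$$\liminf_{K\to0}K^{-1}\mathcal E_K\ge c\,\|\partial_nu\|_{L^2(\Sigma)}\qquad\text{with }c>0.$$
If $\partial_nu\equiv0$, then $\mathcal E_K=0$. Whenever $m_\Omega\ne H(m_\Gamma)$, there are smooth finite-energy data for which $\partial_nu\not\equiv0$.

Our assumptions include those of the error estimate in [KL], where connectedness of $\Gamma$ is implicit. In that setting our solutions are their weak solutions, since their uniqueness proofs use only the regularity class and the weak formulation. We do not treat nonlinear $H$ with $\kappa=0$, or nonsmooth domains.

**Method.** A Robin condition is, to first order, a Dirichlet condition on a displaced boundary; this idea is classical in boundary-value correction [BDT]. We therefore compare $u^K$ with an inward shift of $u$, corrected so as to restore the mass. In the spirit of Falk's argument for variational inequalities [Fa], the potential enters only through a convexity defect. The key point, Lemma 6, is that this defect is $O(K^2)$. No separation from the singularities of $F$ is needed.

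## 3. Estimates uniform in $K$

Let $F_{1,\varepsilon}$ be the Moreau–Yosida regularisation of $F_1$, and put $f_\varepsilon=F_{1,\varepsilon}'$. Recall from [Br] that $F_{1,\varepsilon}\uparrow F_1$ and that $f_\varepsilon$ is monotone and $1/\varepsilon$-Lipschitz. On $\operatorname{dom}f$ we have $|f_\varepsilon|\le|f^\circ|$ and $f_\varepsilon\to f^\circ$.

Consider a solution at a fixed time. The graph $f$ is multivalued at only countably many points, and $\nabla u$ and $\nabla^2u$ vanish a.e. on each level set of $u$. Hence

$$
f_\varepsilon(u)\to f^\circ(u)\ \text{in }L^2(\Omega),\qquad f^\circ(u)\nabla u=\xi\nabla u,\qquad f^\circ(u)\Delta u=\xi\Delta u.\tag{3.1}
$$

Green's formula and monotonicity give
$$\int_\Omega f_\varepsilon(u)\Delta u\le\int_\Gamma f_\varepsilon(u)\lambda\le\int_\Gamma f_\varepsilon(u+K\lambda)\lambda.$$
Letting $\varepsilon\to0$, and arguing in the same way on $\Gamma$ when $\kappa>0$, we obtain

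$$
\int_\Omega\xi\Delta u\le\|f^\circ(H(v))\|_\Gamma\|\lambda\|_\Gamma,\qquad\int_\Gamma\zeta\Delta_\Gamma v\le0.\tag{3.2}
$$

**Lemma 4.** Let $\kappa>0$ and $K\in[0,1]$. Suppose a solution satisfies
$$\|\nabla u\|^2+\kappa\|\nabla_\Gamma v\|_\Gamma^2+K\|\lambda\|_\Gamma^2\le R\quad\text{for a.e. }t.$$
In Case II assume also that $K\le K_0$, where $K_0>0$ is sufficiently small depending on $R$. Put $D=1+\|\nabla\mu\|+\|\nabla_\Gamma\theta\|_\Gamma$. Then, for a.e. $t$ and with $C$ depending on $R$,

$$
\|u\|_{H^2}+\|v\|_{H^1}+\sqrt\kappa\|v\|_{H^2}+\|\mu\|_{H^1}+\|\theta\|_{H^1}+\|\xi\|+\|\zeta\|_\Gamma\le CD.
$$

In Case I, moreover, $\|u\|_{H^2}\le CD^{2/3}$.

The constants depend on $F_1,G_1$ only through $c_0$, $p$, a number $\sigma>0$, and a finite upper bound for $F_1(m_\Omega\pm\sigma)$ and $G_1(m_\Gamma\pm\sigma)$.

*Proof.* Put
$$Y=1+\|u\|_{H^2},\qquad\Lambda=D+Y^{5/6},\qquad Z=K\|\nabla_\Gamma\lambda\|_\Gamma^2,$$
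with $Z=0$ if $K=0$. Since $v\in H^2(\Gamma)\subset W^{1,4}(\Gamma)\cap L^\infty(\Gamma)$, we have $H(v)\in H^2(\Gamma)$. Thus $\lambda\in H^{3/2}(\Gamma)$ for $K>0$, by (2.4), and $Z$ is finite.

Poincaré's inequality gives $\|u\|_{H^1}\le C$. By (2.1), the trace embedding $H^1(\Omega)\to L^4(\Gamma)$ and interpolation,

$$
\|\nabla u\|_\Gamma\le CY^{1/2},\qquad\|\lambda\|_{L^4}\le CY,\qquad\|\lambda\|_{L^3}\le CY^{5/6}.\tag{3.3}
$$

In Case I, $v$ is bounded in $H^1(\Gamma)$, hence in every $L^r(\Gamma)$ with $r<\infty$. Set $W=0$ in this case.

In Case II set $W=Y+KZ$. Here (2.4) gives $\|v\|_\Gamma\le C$ and $\|v\|_{H^1}^2\le CW$, and the Gagliardo–Nirenberg inequality gives $\|v\|_{L^6}^3\le C\|v\|_\Gamma\|v\|_{H^1}^2$.

In both cases, therefore,

$$
\|v\|_\Gamma\le C,\qquad\|v\|_{H^1}^2+\||v|^p\|_\Gamma\le C(1+W),\qquad\|H'(v)\lambda\|_\Gamma\le CY^{5/6}.\tag{3.4}
$$

*Step 1: the chemical potentials.* We use the standard mean-value argument (cf. [MZ]). The subgradient inequality at $m_\Omega\pm\sigma$ gives $\sigma|\xi|\le\xi(u-m_\Omega)+C$. Testing (2.2) with the mean-zero function $u-m_\Omega$ yields
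$$\|\xi\|_{L^1}\le C(D+\|\lambda\|_\Gamma)\le C\Lambda.$$
Integrating (2.2) then gives $|\int_\Omega\mu|\le C\Lambda$. By (3.4), the same argument applies to (2.3). Hence
$$\|\mu\|_{H^1}+\|\theta\|_{H^1}\le C\Lambda.$$

*Step 2: the Laplacian.* Multiply (2.3) by $\zeta$ and use (3.2). This gives $\|\zeta\|_\Gamma\le C\Lambda$. By (A3) and (3.4), $\|f^\circ(H(v))\|_\Gamma\le C(\Lambda+W)$.

Now multiply (2.2) by $-\Delta u$, integrate the term containing $\mu-F_2'(u)$ by parts, and use (3.2) and (3.3):

$$
\|\Delta u\|^2\le C\Lambda Y^{1/2}+CW\|\lambda\|_\Gamma.\tag{3.5}
$$

*Step 3: the Hessian.* Reilly's formula [Re] states that
$$\|\Delta u\|^2-\|\nabla^2u\|^2=2\langle\Delta_\Gamma u,\lambda\rangle+\int_\Gamma\big((\operatorname{tr}\mathrm{II})\lambda^2+\mathrm{II}(\nabla_\Gamma u,\nabla_\Gamma u)\big),$$
where $\mathrm{II}$ is the second fundamental form of $\Gamma$. It extends to $H^2(\Omega)$ by density, with the pairing between $H^{-1/2}(\Gamma)$ and $H^{1/2}(\Gamma)$. The curvature integral is $O(Y)$ by (3.3).

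By (2.4),
$$-\langle\Delta_\Gamma u,\lambda\rangle=-Z-\int_\Gamma\lambda H'(v)\Delta_\Gamma v-\int_\Gamma\lambda H''(v)|\nabla_\Gamma v|^2.$$
By (2.3) and (3.2),
$$-\int_\Gamma\lambda H'(v)\Delta_\Gamma v\le D\|\nabla_\Gamma v\|_\Gamma+L\|\nabla_\Gamma v\|_\Gamma^2-\kappa\|\Delta_\Gamma v\|_\Gamma^2.$$
Combining these with (3.4) and (3.5) gives

$$
Y^2+\kappa\|\Delta_\Gamma v\|_\Gamma^2+Z\le C\Big(\Lambda Y^{1/2}+W\|\lambda\|_\Gamma+DW^{1/2}+W+\int_\Gamma|\lambda H''(v)||\nabla_\Gamma v|^2\Big).\tag{3.6}
$$

In Case I we have $W=0$. By Ladyzhenskaya's inequality, the last integral is at most
$$\|\lambda\|_{L^3}\|H''(v)\|_{L^6}\|\nabla_\Gamma v\|_{L^4}^2\le CY^{5/6}(1+\|\Delta_\Gamma v\|_\Gamma).$$
Thus $Y^2+\|\Delta_\Gamma v\|_\Gamma^2\le C(DY^{1/2}+Y^{5/3})$. Young's inequality gives $Y^2+\|\Delta_\Gamma v\|_\Gamma^2\le CD^{4/3}$.

In Case II the last integral vanishes. Since $K\|\lambda\|_\Gamma\le(RK)^{1/2}$, the right side of (3.6) is at most $C(D^2+Y^{3/2}+K^{1/2}Z)$. For small $K_0$, the left side is therefore at most $CD^2$.

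In both cases $\Lambda\le CD$. The remaining bounds follow from Steps 1 and 2, (3.4) and (2.2). ∎

## 4. Existence

We construct solutions satisfying

$$
\operatorname*{ess\,sup}_t\big(\|\nabla u\|^2+\kappa\|\nabla_\Gamma v\|_\Gamma^2+K\|\lambda\|_\Gamma^2\big)+\int_0^T\big(\|\nabla\mu\|^2+\|\nabla_\Gamma\theta\|_\Gamma^2\big)\le R,\tag{4.1}
$$

with $R$ independent of $K$ and $\kappa$, and

$$
\begin{aligned}
&\|u\|_{L^2H^2}+\|v\|_{L^2H^1}+\sqrt\kappa\|v\|_{L^2H^2}+\|\mu\|_{L^2H^1}\\
&\qquad+\|\theta\|_{L^2H^1}+\|\xi\|_{L^2(Q)}+\|\zeta\|_{L^2(\Sigma)}\le C.
\end{aligned}\tag{4.2}
$$

We start from the following published result.

> **[KL, Theorem 2.2].** Let $K,\kappa>0$ and let $H$ be as in Case I. Assume (A1), with $F_1,G_1\in C^2(\mathbb R)$ satisfying $|F_1'|\le\eta F_1+C_\eta$ and $|G_1'|\le\eta G_1+C_\eta$ for every $\eta>0$. Then for finite-energy data, $(P_K)$ has a variational solution with $u,v\in L^\infty H^1\cap H^1(0,T;(H^1)')$ and $\mu,\theta\in L^2H^1$. It satisfies
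> $$E_K(u(t),v(t))+\tfrac12\int_0^t\big(\|\nabla\mu\|^2+\|\nabla_\Gamma\theta\|_\Gamma^2\big)\le E_K(u_0,v_0).$$

**Regularisation.** Let $\rho_\varepsilon$ be an even nonnegative mollifier supported in $[-\varepsilon,\varepsilon]$. Put
$$F_1^\varepsilon(s)=(\rho_\varepsilon*F_{1,\varepsilon})(s)+\sqrt\varepsilon\,s^2,$$
and define $G_1^{\varepsilon'}$ in the same way. These functions are smooth and convex, have Lipschitz derivatives, and satisfy the growth condition just quoted. Moreover,

$$
F_{1,\varepsilon}(s)\le F_1^\varepsilon(s)-\sqrt\varepsilon s^2\le F_1(s)+\varepsilon,\qquad|(F_1^\varepsilon)'(s)|\le|f_\varepsilon(s)|+1+2|s|.\tag{4.3}
$$

For $2L\varepsilon\le1$, Taylor's formula for $F_2$ gives
$$F_{1,\varepsilon}(s)+F_2(s)\ge\inf F-\varepsilon|F_2'(s)|^2.$$
Hence the regularised potentials are bounded below uniformly for small $\varepsilon,\varepsilon'$.

The quoted theorem now gives variational solutions for $K,\kappa>0$. Their Neumann datum $(H(v)-u)/K$ lies in $L^\infty H^{1/2}(\Gamma)$, because $H(v)\in L^\infty W^{1,3/2}(\Gamma)$. Elliptic regularity gives first $u\in L^2H^2$ and then $v\in L^2H^2$, so they are solutions in our sense. For small $\varepsilon,\varepsilon'$ their initial energy is at most $M+1$, and (4.1) follows.

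**Compactness.** Consider a sequence of solutions, indexed by $j$, for which (4.1) and (4.2) hold uniformly. Its time derivatives are bounded in $L^2(H^1)'$. By the Aubin–Lions–Simon lemma, a subsequence converges weakly in the spaces above, and
$$u_j\to u\ \text{in }C([0,T];L^2)\cap L^2H^{7/4},\qquad v_j\to v\ \text{in }C([0,T];(H^1)')\cap L^2(\Sigma),$$
as well as almost everywhere. In particular $\lambda_j\to\lambda$ in $L^2(\Sigma)$.

Also $H(v_j)\to H(v)$ and $H'(v_j)\to H'(v)$ in $L^2(\Sigma)$. In Case I this uses the bounds on $v_j$ in every $L^r(\Sigma)$. Thus all the equations pass to the limit.

The inclusions pass to the limit too. Let $F_1^j$ be the $j$-th convex potential, either fixed or equal to $F_1^{\varepsilon_j}$ with $\varepsilon_j\to0$. For $s\in\mathbb R$ and measurable $U\subset Q$,
$$\int_U\big(F_1^j(u_j)+\xi_j(s-u_j)\big)\le|U|\,F_1^j(s).$$
Fatou's lemma and (4.3) give the subgradient inequality in the limit. The argument for $\zeta$ is the same. Finally, (4.1) and (4.2) persist by lower semicontinuity.

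**The case $\kappa>0$.** Apply Lemma 4 in Case I, with $p$ replaced by $\max(p,q+2)$, and take three successive limits.

1. Let $\varepsilon'\to0$ with $\varepsilon$ fixed. Condition (A3) holds uniformly in $\varepsilon'$, because $(F_1^\varepsilon)'$ grows linearly.
2. Let $\varepsilon\to0$. Condition (A3) holds for $(F_1^\varepsilon,G_1)$ uniformly in $\varepsilon$, by (4.3). This solves $(P_K)$ for $K\in(0,1]$.
3. For $0$-admissible data, let $K\to0$. This solves $(P_0)$.

This construction also applies to affine $H$ for each $\kappa>0$. Since $R$ does not depend on $\kappa$, Case II of Lemma 4 then gives (4.2) uniformly for $\kappa\in(0,1]$ and $K\in[0,K_0]$.

**The case $\kappa=0$.** Choose $R$ and $K_0$ for the energy level $M+1$, and fix $K\in(0,K_0]$. Put $v_0^\kappa=e^{\kappa\Delta_\Gamma}v_0$. This function has mean $m_\Gamma$, and $\int_\Gamma G_1(v_0^\kappa)\le\int_\Gamma G_1(v_0)$ by Jensen's inequality. As $\kappa\to0$,
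$$v_0^\kappa\to v_0\ \text{in }L^2(\Gamma),\qquad\kappa\|\nabla_\Gamma v_0^\kappa\|_\Gamma^2\to0.$$
So $(u_0,v_0^\kappa)$ has energy at most $M+1$ for small $\kappa$, and we may let $\kappa\to0$ by compactness. For $0$-admissible data we then let $K\to0$.

This proves existence, with the bounds (4.1) and (4.2). In Case I, Lemma 4 also gives

$$\|u\|_{L^3H^2}\le C.\tag{4.4}$$

For an arbitrary solution in Case I, the same lemma shows that this norm is finite.

## 5. The comparison function

In this section $(u,v)$ is the solution of $(P_0)$ constructed above. Put
$$a(t)=1+\|u\|_{H^2}+\|\xi\|+\|f^\circ(u)\|_\Gamma.$$
Then $\|a\|_{L^2(0,T)}\le C$, by (A3), (4.2) and $u|_\Gamma=H(v)$. In Case II we use here that $v$ is bounded in $L^\infty L^4(\Gamma)$ and that $\|v\|_{L^6}^3\le C\|v\|_{L^4}^2\|v\|_{H^1}$.

Fix the following functions:

- $X\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ with $X=n$ on $\Gamma$;
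- $\chi\in C^\infty(\overline\Omega)$, positive in $\Omega$ and zero on $\Gamma$;
- $\omega\in C_c^\infty(J)$ with $\omega\ge0$ and $\omega(m_\Omega)>0$.

Define
$$\psi=\chi\,\omega(u),\qquad\gamma(t)=\frac{\int_\Omega X\cdot\nabla u}{\int_\Omega\psi},\qquad\ell=X\cdot\nabla u-\gamma\psi.$$

**Lemma 5.** The function $\gamma$ is well defined and $|\gamma|\le C$. Moreover,
$$\int_\Omega\ell=0,\qquad\ell|_\Gamma=\lambda,\qquad\|\ell\|\le C,\qquad\|\ell\|_{H^1}\le Ca,$$
and $b:=\|\partial_t\ell\|_{H^2(\Omega)'}$ satisfies $\|b\|_{L^{4/3}(0,T)}\le C$.

*Proof.* The set of $z\in H^1(\Omega)$ with mean $m_\Omega$ and $\|\nabla z\|^2\le R$ is compact in $L^2(\Omega)$. The functional $z\mapsto\int_\Omega\chi\omega(z)$ is continuous on this set.

Suppose it vanishes at some $z$. Then $\omega(z)=0$ a.e., so $\int_{m_\Omega}^z\omega$ has zero gradient and is constant. This primitive has the same sign as $z-m_\Omega$. The mean condition therefore forces $z\equiv m_\Omega$, contradicting $\omega(m_\Omega)>0$.

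Hence $\int_\Omega\psi\ge c>0$. All assertions except the last follow.

For $\varphi\in H^2(\Omega)$, the transmission condition gives
$$\int_\Omega\varphi\,X\cdot\nabla u=\int_\Gamma H(v)\varphi-\int_\Omega u\operatorname{div}(\varphi X).$$
Consequently,

$$
\begin{aligned}
\frac d{dt}\int_\Omega\varphi\,X\cdot\nabla u&=\langle\partial_tv,H'(v)\varphi\rangle-\langle\partial_tu,\operatorname{div}(\varphi X)\rangle,\\
\frac d{dt}\int_\Omega\psi\varphi&=\langle\partial_tu,\chi\omega'(u)\varphi\rangle.
\end{aligned}
$$

These chain rules follow by mollifying $u$ and $v$ in time. The time derivatives converge strongly in $L^2(H^1)'$, and the test functions converge weakly in $L^2H^1$ by the following bounds.

Since $H^2(\Omega)\subset L^\infty(\Omega)$, both bulk test functions have $H^1$ norm at most $C\|\varphi\|_{H^2}$. In Case II the same holds for $H'(v)\varphi=\alpha\varphi$ in $H^1(\Gamma)$. In Case I, the trace embedding $H^2(\Omega)\to W^{1,4}(\Gamma)$ gives

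$$
\begin{aligned}
\|H'(v)\varphi\|_{H^1(\Gamma)}&\le C\big(\|H'(v)\|_{L^4}+\|H''(v)\|_{L^4}\|\nabla_\Gamma v\|_{L^4}\big)\|\varphi\|_{H^2}\\
&\le C\big(1+\|v\|_{H^2}^{1/2}\big)\|\varphi\|_{H^2},
\end{aligned}
$$

and the last bracket is bounded in $L^4(0,T)$.

Thus $\partial_t(X\cdot\nabla u)$ and $\partial_t\psi$ are bounded in $L^{4/3}(0,T;H^2(\Omega)')$. Taking $\varphi=1$ bounds $\gamma'$ in $L^{4/3}(0,T)$, and the claim follows. ∎

At a fixed time, define the convexity defect
$$B(z)=\int_\Omega\big(F_1(z)-F_1(u)-\xi(z-u)\big)\in[0,\infty].$$
It is convex in $z$. Note that $F_1(u)\le F_1(m_\Omega)+\xi(u-m_\Omega)$, so $F_1(u)$ is integrable.

**Lemma 6.** There is $K_1\in(0,1]$ such that for $0<K\le K_1$ there is a function $w=u-K\ell+r$ satisfying, for a.e. $t$,

$$
\|r\|\le CK^2a,\qquad\|r\|_\Gamma^2\le CK^3a^2,\qquad\|w-u\|_{H^1}\le CKa,\qquad B(w)\le CK^2a^2.
$$

*Proof.* Let $\Phi_s$ be the flow of $-X$. Since $-X$ points inwards, $\Phi_s(\overline\Omega)\subset\overline\Omega$ for $s\ge0$. Composition with $\Phi_s$ is bounded on $L^1(\Omega)$, $L^2(\Omega)$ and $H^1(\Omega)$, uniformly for $0\le s\le2$. For $z\in W^{1,1}(\Omega)$,

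$$z\circ\Phi_s-z=-\int_0^s(X\cdot\nabla z)\circ\Phi_\tau\,d\tau.\tag{5.1}$$

Put $u_s=u\circ\Phi_s$ and $r_s=u_s-u+sX\cdot\nabla u$. Applying (5.1) to $u$ and to $X\cdot\nabla u$ gives

$$\|u_s-u\|_{H^1}+\|r_s\|_{H^1}\le Csa,\qquad\|r_s\|\le Cs^2a.\tag{5.2}$$

Define
$$w=\tfrac12u_{2K}+\tfrac12(u+2K\gamma\psi).$$
Then $w=u-K\ell+r$ with $r=\frac12r_{2K}$. The first three estimates follow from (5.2), (2.1) and Lemma 5. By convexity, it remains to bound $B(u+2K\gamma\psi)$ and $B(u_{2K})$.

*The mass correction.* Where $\psi\ne0$, the value of $u$ lies in $\operatorname{supp}\omega$. For small $K_1$, both $u$ and $u+2K\gamma\psi$ then lie in $J$. By (A2), $B(u+2K\gamma\psi)\le CK^2$.

*The shift.* Put $A_s=F_{1,\varepsilon}(u_s)$ and $I(s)=\int_\Omega A_s$. Since $\partial_sA_s=-X\cdot\nabla A_s$,
$$I'(s)=-\int_\Gamma A_s+\int_\Omega A_s\operatorname{div}X.$$
On $\Gamma$, convexity gives
$$A_0-A_s\le f_\varepsilon(u)(u-u_s)\le|f^\circ(u)|\,|u-u_s|.$$
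In $\Omega$, (5.1) gives
$$\|A_s-A_0\|_{L^1}\le Cs\|\nabla A_0\|_{L^1}\le Cs\|\xi\|\|\nabla u\|.$$
By (5.2) and the trace theorem, $I'(s)-I'(0)\le Csa^2$, uniformly in $\varepsilon$. Integrating in $s$, we obtain
$$\int_\Omega\big(F_{1,\varepsilon}(u_s)-F_{1,\varepsilon}(u)+s f_\varepsilon(u)X\cdot\nabla u\big)\le Cs^2a^2.$$
Let $\varepsilon\to0$, using monotone convergence and (3.1). The result is
$$B(u_s)+\int_\Omega\xi r_s\le Cs^2a^2.$$
By (5.2), $B(u_s)\le Cs^2a^2$. ∎

## 6. Uniqueness and proof of Theorem 2

We treat two situations together. In both, $(u^K,v^K)$ solves $(P_K)$, and a bar denotes the difference between its components and those of a second solution $(u,v)$.

- **(U)** The second solution solves $(P_K)$ with the same $K\ge0$ and the same data. Set $w=u$ and $\ell=r=0$.
- **(E)** The second solution solves $(P_0)$, both solutions are those of Section 4, and $0<K\le\min(K_0,K_1)$. Take $w,\ell,r$ from Section 5.

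Once uniqueness is known, (E) suffices for Theorem 2. Indeed, for $K>K_1$ the theorem follows from (4.1) and (4.2).

Put $e=u^K-w=\bar u+K\ell-r$ and $\bar H=H(v^K)-H(v)$. In both situations, (2.4) gives

$$\bar u+K\ell=\bar H-K\bar\lambda,\qquad e=\bar H-K\bar\lambda-r\qquad\text{on }\Gamma.\tag{6.1}$$

Define
$$y=\|\bar u\|_*^2+\|\bar v\|_*^2,\qquad\mathcal D=\|\nabla\bar u\|^2+\kappa\|\nabla_\Gamma\bar v\|_\Gamma^2+K\|\bar\lambda\|_\Gamma^2.$$
Test the difference of the equations (2.2) with $e$, test the difference of the equations (2.3) with $\bar v$, and add. We examine the resulting terms.

**Chemical potentials.** The functions $\bar u,\ell,\bar v$ have mean zero, and $\bar\mu+N\partial_t\bar u$ is constant in space. The analogous statement holds for $\bar\theta$. Hence
$$\int_\Omega\bar\mu e+\int_\Gamma\bar\theta\bar v=-\tfrac12y'-K\int_\Omega\ell\,N\partial_t\bar u-\int_\Omega\bar\mu r.$$

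**Monotone terms.** We have $\bar\zeta\bar v\ge0$. The subgradient inequalities
$$\xi^K(u^K-w)\ge F_1(u^K)-F_1(w),\qquad F_1(u^K)\ge F_1(u)+\xi(u^K-u)$$
imply
$$\int_\Omega\bar\xi e\ge-B(w).$$

**Coupling terms.** By (6.1),
$$-\bar\lambda e+\big(H'(v^K)\lambda^K-H'(v)\lambda\big)\bar v=K\bar\lambda^2+\bar\lambda r+S,$$
where
$$S=\lambda^K\big(H'(v^K)\bar v-\bar H\big)+\lambda\big(\bar H-H'(v)\bar v\big).$$

Together these give

$$
\begin{aligned}
\tfrac12y'+\mathcal D+K\int_\Omega\ell\,N\partial_t\bar u\le{}&\|\bar\mu\|\|r\|+\|\nabla\bar u\|\|\nabla(w-u)\|+B(w)+\|\bar\lambda\|_\Gamma\|r\|_\Gamma\\
&+L\|\bar u\|\|e\|+L\|\bar v\|_\Gamma^2+\int_\Gamma|S|.
\end{aligned}\tag{6.2}
$$

Let $P=0$ in (U), and $P=K^2(a^2+\|\bar\mu\|^2)$ in (E). Then $\int_0^TP\le CK^2$. By Lemma 6 and Young's inequality, the right side of (6.2) is at most
$$\tfrac14\mathcal D+CP+C\|\bar u\|^2+L\|\bar v\|_\Gamma^2+\int_\Gamma|S|.$$

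**Lower-order terms.** By (2.1), for every $\eta>0$,
$$\|\bar u\|^2+\|\bar u\|_\Gamma^2\le\eta\mathcal D+C_\eta y.$$

In Case II we have $S=0$, and (6.1) gives
$$\|\bar v\|_\Gamma^2\le C\big(\|\bar u\|_\Gamma^2+K\mathcal D+P\big).$$
The term $K\mathcal D$ can be absorbed after decreasing $K_0$, depending only on $L$ and $\alpha$.

In Case I, (2.1) gives $\|\bar v\|_\Gamma^2\le\eta\mathcal D+C_\eta y$. By Taylor's formula,
$$|S|\le C(|\lambda^K|+|\lambda|)(1+|v^K|+|v|)^q\,\bar v^2.$$
The Gagliardo–Nirenberg inequality and (2.1) give
$$\|\bar v\|_{L^3}^2\le C\|\bar v\|_*^{2/3}\|\nabla_\Gamma\bar v\|_\Gamma^{4/3}.$$
Hölder's inequality with exponents $4,12,3/2$ therefore yields

$$
\begin{aligned}
\int_\Gamma|S|&\le C\big(\|u^K\|_{H^2}+\|u\|_{H^2}\big)\|\bar v\|_{L^3}^2\\
&\le\eta\mathcal D+C_\eta\big(\|u^K\|_{H^2}^3+\|u\|_{H^2}^3\big)y.
\end{aligned}
$$

The coefficient of $y$ is integrable by (4.4).

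In both cases we arrive at

$$y'+\mathcal D+2K\int_\Omega\ell\,N\partial_t\bar u\le hy+CP,\tag{6.3}$$

where $h\in L^1(0,T)$. In situation (E), $\|h\|_{L^1}\le C$.

**Conclusion in (U).** Here $\ell=0$, $P=0$ and $y(0)=0$. Gronwall's lemma gives $y\equiv0$. This completes the proof of Theorem 1.

**Conclusion in (E).** We have
$$N\bar u\in H^1(0,T;H^1)\cap C([0,T];H^2),\qquad\|N\bar u\|_{H^2}\le C\|\bar u\|.$$
By Lemma 5, $\ell$ is weakly continuous in $L^2(\Omega)$, with $\|\ell(t)\|\le C$ for every $t$. Integration by parts in time, justified by mollifying $N\bar u$, gives

$$
\begin{aligned}
2K\Big|\int_0^t\!\!\int_\Omega\ell\,N\partial_t\bar u\Big|&=2K\Big|\Big[\int_\Omega\ell\,N\bar u\Big]_0^t-\int_0^t\langle\partial_t\ell,N\bar u\rangle\Big|\\
&\le\tfrac12y(t)+y(0)+CK^2+CK\int_0^tb\|\bar u\|.
\end{aligned}
$$

By Young's inequality and (2.1),
$$CKb\|\bar u\|\le CK^2b^{4/3}+b^{2/3}\|\bar u\|^2\le CK^2b^{4/3}+\tfrac12\mathcal D+\tfrac12b^{4/3}y.$$
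Integrating (6.3) now yields
$$y(t)+\int_0^t\mathcal D\le C\big(y(0)+K^2\big)+C\int_0^t\big(h+b^{4/3}\big)y.$$
Since $h+b^{4/3}$ is bounded in $L^1(0,T)$, Gronwall's lemma gives
$$\sup_{[0,T]}y+\int_0^T\mathcal D\le C\big(y(0)+K^2\big).$$

This proves Theorem 2, except for the $L^2H^{1/2}(\Gamma)$ norm of $\bar v$ in Case II. That bound follows from $\alpha\bar v=\bar u+K\lambda^K$, the trace theorem and (4.2). ∎

## 7. Proof of Theorem 3

On $\Sigma$ we have $K\lambda^K=\bar H-\bar u$. In both cases,
$$\|\bar H\|_\Gamma\le C\|\bar v\|_{L^4}\le C\|\bar v\|_{H^{1/2}}.$$
Hence $K\|\lambda^K\|_{L^2(\Sigma)}\le C\mathcal E_K$. By Theorem 2, $\lambda^K\to\lambda$ in $L^2(\Sigma)$, which proves the lower bound.

If $\lambda\equiv0$, then $(u,v)$ also solves $(P_K)$, so $\mathcal E_K=0$ by uniqueness.

Finally, suppose $m_\Omega\ne H(m_\Gamma)$. Take $\phi\in C_c^\infty(\Omega;[0,1])$ close to $1$ in $L^2(\Omega)$, and put
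$$v_0=m_\Gamma,\qquad u_0=H(m_\Gamma)+\big(m_\Omega-H(m_\Gamma)\big)\frac{|\Omega|\,\phi}{\int_\Omega\phi}.$$
These data have the prescribed means and satisfy $u_0|_\Gamma=H(v_0)$. Their energy is finite by (A2) and (A3), and $\|u_0-m_\Omega\|$ can be made arbitrarily small.

Assume that the corresponding solution has $\lambda\equiv0$. Testing (2.2) with $u-m_\Omega$ and using monotonicity gives
$$\tfrac12\tfrac d{dt}\|u-m_\Omega\|_*^2+\|\nabla u\|^2\le L\|u-m_\Omega\|^2.$$
By (2.1), Gronwall's lemma and the trace theorem,
$$\int_0^T\|u-m_\Omega\|_\Gamma^2\le C_1\|u_0-m_\Omega\|^2,$$
where $C_1$ depends only on $\Omega,L,T$.

If $\kappa>0$, the same argument applied to (2.3) gives $v\equiv m_\Gamma$. If $\kappa=0$, then $H$ is affine and the mean of $v$ is conserved. In either case $u|_\Gamma$ has mean $H(m_\Gamma)$. Therefore
$$T|\Gamma|\,|H(m_\Gamma)-m_\Omega|^2\le C_1\|u_0-m_\Omega\|^2.$$
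This is false when $\phi$ is close enough to $1$. Hence $\partial_nu\not\equiv0$ for such data. ∎
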